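\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Op}{\mathcal{O}\mathrm{p}}
\newcommand{\Mon}{\mathcal{M}\mathrm{on}}
\newcommand{\Grp}{\mathcal{G}\mathrm{rp}}
\newcommand{\Pair}{\mathcal{P}\mathrm{air}}
\newcommand{\Coll}{\mathcal{C}\mathrm{oll}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\POp}{\mathsf{P}}
\newcommand{\QOp}{\mathsf{Q}}
\newcommand{\ROp}{\mathsf{R}}
\newcommand{\JOp}{\mathsf{J}}

\begin{document}
\title{Automorphisms of framed operads: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horel and Willwacher identified the homotopy automorphisms of a framed operad
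$\POp\rtimes G$ with those of the pair $(G,\POp)$. We give a short proof of their
theorem that uses neither the homotopy theory of $\Lambda$-operads nor
$\infty$-operads. It consists of a computation on free operads and of one explicit
construction, modeled on the chain rule.
\end{abstract}

\maketitle

\section{Introduction}

An action of a group $G$ on an operad $\POp$, in topological spaces or in simplicial
sets, determines a framed operad $\POp\rtimes G$, see \cite{SW}. Its space of $r$-ary
operations is $\POp(r)\times G^r$, and operations compose by the rule
\begin{equation}\label{equ:comp}
(p;g_1,\dots,g_r)\circ_k(q;h_1,\dots,h_s)
=\bigl(p\circ_k(g_k\cdot q);\,g_1,\dots,g_{k-1},g_kh_1,\dots,g_kh_s,g_{k+1},\dots,g_r\bigr).
\end{equation}
For instance, rotations of the little $n$-disks produce the framed little $n$-disks
operad.

Write $\Op$, $G\Op$ and $\Mon$ for the categories of operads, of operads with a
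$G$-action and of monoids. Write $\Pair$ for the category of pairs $(G,\POp)$, in which
the group may vary. The subject of this note is the following comparison of homotopy
automorphisms in these categories.

\begin{thm}[{Horel--Willwacher \cite[Theorem 1.1]{HW}}]\label{thm:main}
Suppose that a topological or simplicial group $G$ acts on an operad $\POp$ with
$\POp(0)=*$ and $\POp(1)$ contractible.
\begin{enumerate}
\item The functor $\rtimes$ induces a weak equivalence of simplicial monoids
\[
\Aut^h_{\Pair}((G,\POp))\to\Aut^h_{\Op}(\POp\rtimes G),
\]
and one has a homotopy fiber sequence of simplicial monoids
\begin{equation}\label{equ:fib}
\Aut^h_{G\Op}(\POp)\to\Aut^h_{\Op}(\POp\rtimes G)\to\Aut^h_{\Mon}(G).
\end{equation}
\item If $f\colon G\to\Aut^h_{\Op}(\POp)$ denotes the action, then
\[
B\Aut^h_{G\Op}(\POp)\simeq\Map\bigl(BG,B\Aut^h_{\Op}(\POp)\bigr)_{Bf},
\]
the component of $Bf$ in the space of unbased maps.
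\end{enumerate}
\end{thm}

The second part is a general fact about group actions, and the difficulty lies in the
first. The proof in \cite{HW} passes through operads under a cofibrant replacement of
$G$, operads acted on by that replacement, and Fresse's Reedy model structure on
$\Lambda$-operads \cite{Frbook}. It then appeals to the main result of \cite{FTW}.

\begin{thm}[{Fresse--Turchin--Willwacher \cite[Theorem 1]{FTW}}]\label{thm:FTW}
The inclusion of the operads with $\POp(0)=*$ into all operads induces weak equivalences
of derived mapping spaces.
\end{thm}

A second route starts from Lurie's theory of assembly and disintegration.

\begin{thm}[{Lurie \cite[2.3.4.4]{HA}, Krannich--Kupers \cite[2.2]{KK}}]\label{thm:KK}
Taking colimits is an equivalence from families of reduced $\infty$-operads indexed by
spaces to unital $\infty$-operads whose unary operations are invertible.
\end{thm}

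To reach Theorem \ref{thm:main} from there, one must also identify the colimit over $BG$
with $\POp\rtimes G$ \cite[2.10]{KK}, and compare one-colored simplicial operads with
pointed $\infty$-operads \cite[Section 2.3]{HKK}.

We use none of these results. Our only inputs are classical facts about simplicial
algebraic structures, recalled in Section \ref{sec:model}. The first part of Theorem
\ref{thm:main} will follow from a statement about all morphisms.

\begin{thm}\label{thm:ff}
Let $(G,\POp)$ and $(H,\ROp)$ be pairs such that $\POp(0)$, $\POp(1)$ and $\ROp(1)$ are
weakly contractible. Then
\[
\Map^h_{\Pair}((G,\POp),(H,\ROp))\to\Map^h_{\Op}(\POp\rtimes G,\ROp\rtimes H)
\]
is a weak equivalence.
\end{thm}

There are two steps. Lemma \ref{lem:squares} reduces to the case where $\ROp$ is the
terminal operad $\Com$. That lemma makes no assumption on $\POp$, so it can be checked
on free $G$-operads, where it is a product decomposition. Lemma \ref{lem:chain} then
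computes maps into $\Com\rtimes H$. The obstacle here is that a cofibrant replacement
has a contractible space $A$ of nullary operations in place of a single one; this is
where \cite{HW} needs Theorem \ref{thm:FTW}. We instead enlarge the target, replacing
elements of $H$ by $H$-valued functions on powers of $A$. This does not change its
homotopy type, and the weak equivalence to be proved becomes an isomorphism.

The use of the projection to $\Com\rtimes H$ and of the strict universal property of
$\rtimes$ comes from \cite{HW}. Lemma \ref{lem:chain} is a one-colored counterpart of
\cite[2.4.3.9]{HA}. Its proof was suggested by the homotopy invariance of enveloping
algebras \cite{BM,Frmodules}, applied to the map from the initial to the terminal
algebra. What we contribute is the direct argument.

\section{Model categories and free objects}

\subsection{Model category structures}\label{sec:model}
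We work with simplicial sets. This covers the topological case: the singular complex
and geometric realization preserve finite products, so they commute with $\rtimes$ and
identify the homotopy theories. (For $G\Op$ one also restricts along
$|\mathrm{Sing}\,G|\to G$. The two-sided bar construction on the two free functors is a
homotopy inverse to this restriction.)

Operads are symmetric and have arbitrary spaces of nullary operations. A morphism
$(G,\POp)\to(H,\ROp)$ in $\Pair$ consists of a homomorphism $\phi\colon G\to H$ and a
map of $G$-operads $\POp\to\phi^*\ROp$. Let $\Grp$ be the category of simplicial groups.
Let $\Coll$ be the category of collections, that is, of sequences $(X(r))_{r\geq0}$ of
simplicial sets, without symmetric group actions. We write $[K,Y]$ for the function
complex of simplicial sets, formed aritywise if $Y$ is an operad.

Each of $\Coll$, $\Mon$, $\Grp$, $\Op$, $G\Op$ and $\Pair$ is a simplicial model
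category, with weak equivalences and fibrations detected on the underlying simplicial
sets \cite[II.4]{Quillen}, \cite[Section 7]{Rezk}. We write $\Map$ for its simplicial
enrichment and $\Map^h$ for the mapping spaces of its Dwyer--Kan localization. The two
agree up to natural weak equivalence when the source is cofibrant and the target is
fibrant \cite{DK2}. The monoid $\Aut^h(Y)$ consists of the invertible components of
$\Map^h(Y,Y)$. Functors that preserve weak equivalences, such as $\rtimes$ and
$\QOp\mapsto\QOp(1)$, act on $\Map^h$ compatibly with composition. Diagrams of derived
mapping spaces are understood in the $\infty$-category of spaces.

We need four standard facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:adj} If both functors of an adjunction preserve weak equivalences, then
the adjunction holds for $\Map^h$. Indeed, the unit, the counit and the triangle
identities pass to the localizations.

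\item\label{fact:diag} In the categories above, the homotopy colimit of a simplicial
object is its diagonal. Indeed, $\diag$ preserves weak equivalences \cite[IV.1.7]{GJ},
and its right adjoint $Y\mapsto[\Delta^\bullet,Y]$ is weakly equivalent to the constant
diagram functor.

\item\label{fact:cell} Call a simplicial monoid or operad \emph{cellular} if it is free
in each degree, on a set or a sequence of sets respectively, and the degeneracies send
generators to generators. Cellular objects are cofibrant, and every object receives a
weak equivalence from a cellular one \cite[II.4]{Quillen}, \cite[Sections 6--7]{Rezk}.

\item\label{fact:grp} For simplicial groups $G$ and $H$, the map
$\Map^h_{\Grp}(G,H)\to\Map^h_{\Mon}(G,H)$ is a weak equivalence. Indeed, degreewise
group completion is left Quillen, and a cofibrant monoid whose $\pi_0$ is a group maps
to its group completion by a weak equivalence \cite[Section 9]{DK1}.
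\end{enumerate}

\subsection{Free objects and adjunctions}
Let $\Free(X)$ be the free operad on a collection $X$. The free $G$-operad on $X$ is
then $\Free(G\times X)$.

\begin{lemma}\label{lem:free}
Let $\POp=\Free(G\times X)$. For arbitrary targets, restriction to $G$ and $X$ gives
weak equivalences
\begin{align*}
\Map^h_{G\Op}(\POp,\ROp)&\simeq\Map^h_{\Coll}(X,\ROp),\\
\Map^h_{\Pair}((G,\POp),(H,\ROp))&\simeq\Map^h_{\Grp}(G,H)\times\Map^h_{\Coll}(X,\ROp),\\
\Map^h_{\Op}(\POp\rtimes G,\QOp)&\simeq\Map^h_{\Mon}(G,\QOp(1))\times\Map^h_{\Coll}(X,\QOp).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{equ:comp}, the operad maps $\POp\rtimes G\to\QOp$ are exactly the maps
\[
(p;g_1,\dots,g_r)\mapsto v(p)\circ(u(g_1),\dots,u(g_r)),
\]
where $u\colon G\to\QOp(1)$ is a map of monoids and $v\colon\POp\to\QOp$ is a map of
operads such that
\[
v(g\cdot p)=u(g)\circ v(p)\circ(u(g^{-1}),\dots,u(g^{-1})).
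\]
This condition says that $v$ is equivariant for the conjugation action on $\QOp$. Since
$\POp$ is free, $v$ amounts to a map of collections $X\to\QOp$. Thus $\POp\rtimes G$ is
the coproduct of operads $G\sqcup\Free(X)$, where a monoid is viewed as an operad
concentrated in arity one.

The three formulas are now fact \ref{fact:adj} for the forgetful functors
\[
G\Op\to\Coll,\qquad \Pair\to\Grp\times\Coll,\qquad \Op\to\Mon\times\Coll,
\]
whose left adjoints are
\[
X\mapsto\Free(G\times X),\qquad (G,X)\mapsto(G,\Free(G\times X)),\qquad
(M,X)\mapsto M\sqcup\Free(X).
\]
It remains to see that these preserve weak equivalences. An operation of
$M\sqcup\Free(X)$ is a planar rooted tree with numbered leaves, whose vertices are
labeled by $X$ and whose edges, including the root and the leaves, are labeled by $M$.
So in each arity we have a disjoint union, indexed by trees, of finite products of copies
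of $M$ and the $X(r)$. This settles the third functor. Taking $M$ trivial settles $\Free$,
and hence the first two.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Two comparison lemmas}
Fix pairs $(G,\POp)$, $(H,\ROp)$ and a homomorphism $\phi\colon G\to H$, and consider
the diagram
\begin{equation}\label{equ:squares}
\begin{tikzcd}[column sep=1.8em]
\Map^h_{G\Op}(\POp,\phi^*\ROp)\ar{r}\ar{d}&
\Map^h_{\Pair}((G,\POp),(H,\ROp))\ar{r}{\rtimes}\ar{d}&
\Map^h_{\Op}(\POp\rtimes G,\ROp\rtimes H)\ar{d}\\
*\ar{r}{\phi}&
\Map^h_{\Grp}(G,H)\ar{r}{\beta}&
\Map^h_{\Op}(\POp\rtimes G,\Com\rtimes H).
\end{tikzcd}
\end{equation}
The upper left arrow is induced by $G\Op\to\Pair$ and composition with
$(G,\phi^*\ROp)\to(H,\ROp)$. The lower row is the upper row for $\ROp=\Com$, and the
vertical arrows come from $\ROp\to\Com$. To identify the lower middle term we have used
\ref{fact:adj}, as $H\mapsto(H,\Com)$ is right adjoint to the projection $\Pair\to\Grp$.

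\begin{lemma}\label{lem:squares}
If $\ROp(1)$ is weakly contractible, then both squares of \eqref{equ:squares} are
homotopy cartesian.
\end{lemma}

\begin{proof}
Put $T\POp=\Free(G\times\POp)$, and let $\POp_\bullet=T^{\bullet+1}\POp\to\POp$ be the
standard resolution by free $G$-operads. It has an extra degeneracy on underlying
collections, so $\diag\POp_\bullet\to\POp$ is a weak equivalence. The functors $(G,-)$
and $(-)\rtimes G$ commute with diagonals and preserve weak equivalences. By
\ref{fact:diag}, the diagram \eqref{equ:squares} for $\POp$ is therefore the homotopy
limit of the diagrams for the $\POp_n$. Homotopy cartesian squares are closed under
homotopy limits, so we may assume that $\POp=\Free(G\times X)$.

Let $Z=\Map^h_{\Coll}(X,\ROp)$. As a collection, $\ROp\rtimes H$ is the product
$\ROp\times(\Com\rtimes H)$. Restricting to $X$ and projecting to $\ROp$ maps the upper
right space of \eqref{equ:squares} to $Z$. On the other two upper spaces the resulting
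map to $Z$ is restriction to $X$.

We claim that this map and the vertical arrow exhibit each upper space as the product of
$Z$ and the space below it. For the first two columns these are the first two formulas
of Lemma \ref{lem:free}. For the last column, the third formula identifies the vertical
arrow with the evident map
\[
\Map^h_{\Mon}(G,(\ROp\rtimes H)(1))\times Z\times\Map^h_{\Coll}(X,\Com\rtimes H)
\to\Map^h_{\Mon}(G,H)\times\Map^h_{\Coll}(X,\Com\rtimes H),
\]
and the map of monoids $(\ROp\rtimes H)(1)\to H$ is a weak equivalence by hypothesis.
Hence the upper row is the product of the lower row with $Z$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\QOp$ be an operad with $\QOp(0)$ weakly contractible, and let $H$ be a simplicial
group. Then taking unary operations gives a weak equivalence
\[
\Map^h_{\Op}(\QOp,\Com\rtimes H)\to\Map^h_{\Mon}(\QOp(1),H).
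\]
\end{lemma}

\begin{proof}
By \ref{fact:cell} we may assume that $\QOp$ is cellular. Then so is the monoid
$\QOp(1)$. Indeed, its simplices are planar trees with one leaf, whose vertices are
labeled by generators. Cutting the edges on the path from the root to the leaf writes
such a tree uniquely as a product of trees whose leaf is attached to the root vertex,
and degeneracies preserve trees of this kind. As $H$ is a Kan complex, we may replace
$\Map^h$ by $\Map$ on both sides.

Put $A=\QOp(0)$, and index the inputs of operations by finite sets. Formulas with
elements are to be read in the cartesian closed category of simplicial sets. An
operation $q\in\QOp(I)$ defines a function $q\colon A^I\to A$. Filling all inputs except
$i$ defines a ``partial derivative''
\[
\partial_iq\colon A^{I\setminus i}\to\QOp(1).
\]
For $k\in I$ and $q'\in\QOp(I')$, associativity in $\QOp$ gives the chain rule
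\begin{equation}\label{equ:chain}
\partial_i(q\circ_kq')(a,a')=
\begin{cases}
\partial_iq(a,q'(a'))&\text{if }i\in I\setminus k,\\
\partial_kq(a)\cdot\partial_iq'(a')&\text{if }i\in I'.
\end{cases}
\end{equation}
Here $a$ and $a'$ list the arguments indexed by $I\setminus k$ and by $I'$, with $i$
omitted, and $q'(a')$ is placed in position $k$.

We use the same rule to define an operad $\JOp$ over $\QOp$. Set
\[
\JOp(I)=\QOp(I)\times\prod_{i\in I}[A^{I\setminus i},H],
\]
with unit $(1,1)$ and with bijections acting by relabeling. Define
$(q,c)\circ_k(q',c')=(q\circ_kq',c'')$, where
\begin{equation}\label{equ:J}
c''_i(a,a')=
\begin{cases}
c_i(a,q'(a'))&\text{if }i\in I\setminus k,\\
c_k(a)\cdot c'_i(a')&\text{if }i\in I'.
\end{cases}
\end{equation}
To see associativity, compose a tree of elements of $\JOp$ in any order. The function
attached to a leaf $i$ is always obtained as follows. Evaluate in $A$ all branches off
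the path from the root to $i$. Each vertex on the path then supplies an element of $H$,
and these elements are multiplied, starting from the root. Note that $\JOp(0)=A$, and
that $\JOp(1)=\QOp(1)\times H$ as a monoid.

On constant functions, \eqref{equ:J} is the composition law of $\Com\rtimes H$. So the
inclusion of constants is a map of operads
\[
\QOp\times(\Com\rtimes H)\to\JOp
\]
over $\QOp$. Since $A$ is weakly contractible and $H$ is Kan, it is a weak equivalence
between fibrations over $\QOp$. Since $\QOp$ is cofibrant, it induces a weak equivalence
on the spaces $\Gamma$ of operad sections. The map of the lemma thus factors as
\[
\Map_{\Op}(\QOp,\Com\rtimes H)=\Gamma\bigl(\QOp\times(\Com\rtimes H)\bigr)
\xrightarrow{\ \simeq\ }\Gamma(\JOp)\longrightarrow\Map_{\Mon}(\QOp(1),H),
\]
where the last arrow is restriction to arity one.

This last arrow is an isomorphism. Let $q\mapsto(q,c^q)$ be a section, with unary part
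$\psi\colon\QOp(1)\to H$. By \eqref{equ:J}, composing $(q,c^q)$ with nullary operations
$a\in A^{I\setminus i}$ gives $(\partial_iq(a),c^q_i(a))$. Therefore
\[
c^q_i=\psi\circ\partial_iq,
\]
and the section is determined by $\psi$. Conversely, comparing \eqref{equ:chain} with
\eqref{equ:J} shows that this formula defines a section for every map of monoids $\psi$.
We obtain a bijection on vertices. The same argument with $[\Delta^n,H]$ in place of $H$
gives the bijection on $n$-simplices.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
By Lemma \ref{lem:squares} it suffices to show that $\beta$ is a weak equivalence.
Consider the composite
\[
\Map^h_{\Grp}(G,H)\xrightarrow{\beta}\Map^h_{\Op}(\POp\rtimes G,\Com\rtimes H)
\to\Map^h_{\Mon}((\POp\rtimes G)(1),H)\to\Map^h_{\Mon}(G,H).
\]
The second arrow is a weak equivalence by Lemma \ref{lem:chain}, because
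$(\POp\rtimes G)(0)=\POp(0)\simeq*$. The third is restriction along
$G\to(\POp\rtimes G)(1)$, which is a weak equivalence because $\POp(1)\simeq*$. The
composite is the weak equivalence of \ref{fact:grp}. Hence $\beta$ is one too.
\end{proof}

Now take $(H,\ROp)=(G,\POp)$. Theorem \ref{thm:ff} gives a weak equivalence of derived
endomorphism monoids, and hence of their invertible components:
\[
\Aut^h_{\Pair}((G,\POp))\xrightarrow{\ \simeq\ }\Aut^h_{\Op}(\POp\rtimes G).
\]
For $\phi=\mathrm{id}$, the left square of \eqref{equ:squares} is a homotopy fiber
sequence of monoids, since it is induced by the functors $G\Op\to\Pair\to\Grp$, whose
composite is constant. A derived endomorphism of the $G$-operad $\POp$ is invertible if
and only if its image in $\Pair$ is: both mean that it is a weak equivalence in each
arity. So we get a homotopy fiber sequence of monoids
\[
\Aut^h_{G\Op}(\POp)\to\Aut^h_{\Pair}((G,\POp))\to\Aut^h_{\Grp}(G).
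\]
By the equivalence just proved and \ref{fact:grp}, this is \eqref{equ:fib}. The natural
weak equivalence $G\to(\POp\rtimes G)(1)$ identifies the second map of \eqref{equ:fib}
with restriction to arity one. \hfill\qed

\subsection{Proof of the second part of Theorem \ref{thm:main}}
In \cite{HW} this part is deduced from the rectification theorem for diagrams
\cite[4.2.4.4]{HTT}. To be self-contained we give the classical argument with homotopy
fixed points; compare \cite{DDK} for actions on spaces.

We may assume that $\POp$ is fibrant and cofibrant in $G\Op$. It is then also fibrant
and cofibrant in $\Op$, since the right adjoint $[G,-]$ of the forgetful functor
preserves acyclic fibrations. Let $W\subset\Map_{\Op}(\POp,\POp)$ be the monoid of weak
equivalences, on which $G$ acts by conjugation. Then $W$ is a model for
$\Aut^h_{\Op}(\POp)$, and its fixed points $W^G$ are a model for $\Aut^h_{G\Op}(\POp)$.

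The map $\POp\to[EG,\POp]$ is a weak equivalence of fibrant $G$-operads. Applying
$\Map_{G\Op}(\POp,-)$ and keeping the components of weak equivalences, we find that
\begin{equation}\label{equ:hfp}
W^G\to[EG,W]^G=W^{hG}
\end{equation}
is a weak equivalence.

The homomorphism $W^G\times G\to W$, $(w,g)\mapsto wf(g)$, gives a map of connected
spaces
\[
B(W^G)\to\Map(BG,BW)_{Bf},
\]
where $BW$ is replaced by a Kan complex. It suffices to identify its effect on loop
spaces with \eqref{equ:hfp}. Loops in the target are sections of $(Bf)^*LBW\to BG$, the
pullback of the free loop fibration. In each simplicial degree, view $G$ and $W$ as
categories with one object, and let $W/\!\!/G$ be the action groupoid. The functor
$W/\!\!/G\to G\to W$ has a natural endomorphism whose component at $w$ is $w$. On
classifying spaces this gives a map
\[
EG\times_GW\to(Bf)^*LBW
\]
over $BG$. On fibers it is the canonical map $W\to\Omega BW$, a weak equivalence since
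$W$ is grouplike. The space of sections is therefore $W^{hG}$. By construction, the loop
defined by $w\in W^G$ corresponds to the constant section with value $w$, as required.
\hfill\qed

\subsection{Two remarks about nullary operations}
The hypothesis on $\POp(0)$ entered only through Lemma \ref{lem:chain}, and it cannot be
omitted. Let $\POp$ be free on a binary operation $m$, and let $G=\{1,z\}$ act
trivially. Then $z\mapsto z$, $(m;1,1)\mapsto(m;z,1)$ defines an automorphism of the
discrete operad $\POp\rtimes G$. It does not preserve $\POp$, so it does not come from
the pair.

Next, we never needed $\QOp(1)\to\QOp$ to be a cofibration for cofibrant $\QOp$. This
property is asserted in the arXiv version of \cite[Lemma 2.3]{HW}, but it can fail when
there are nullary operations. Let $\QOp$ be free on a nullary operation $e$ and a binary
operation $m$. The \v{C}ech nerve of the surjection $\QOp(1)\sqcup\QOp\to\QOp$ is an
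acyclic fibration over $\QOp$. If $\QOp(1)\to\QOp$ were a cofibration, there would thus
be a map $s\colon\QOp\to\QOp(1)\sqcup\QOp$ extending the inclusion of the first summand.
In the description by trees from the proof of Lemma \ref{lem:free}, the binary operation
$s(m)$ has at least one vertex, and hence so does $s(m\circ_1e)$. But $m\circ_1e$ lies in
$\QOp(1)$, so its image has none.

\end{document}
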